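# HOW OFTEN THE LEFT HAND AND THE RIGHT HAND CAN AGREE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Two agents share $n$ noisy entangled pairs and, without communicating, try to choose the same one of $2^k$ equally likely actions. We determine their best probability of agreement up to a constant factor. If the pairs are measured in a fixed basis with bit error probability $\epsilon$, and $n$ is unrestricted, this probability has order

$$2^{-k\epsilon/(1-\epsilon)}\,(1+\epsilon k)^{-\frac{1-2\epsilon}{2-2\epsilon}},$$

with absolute constants. This closes the polynomial gap left by Bogdanov and Mossel. At every fixed noise level the same order holds for arbitrary collective measurements on depolarized pairs, and order $k^2$ pairs are necessary and sufficient to reach it.

A plainer title would be 'The Sharp Order of Agreement from Noisy Entanglement'. By 'agreement' we mean that two separated agents produce exactly the same label, with no reconciliation afterwards.

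Dodson [1] described how entangled pairs let distant agents settle on a random joint action without exchanging a message. He asked how long the label of that action can be when measurements are imperfect, and suggested a rough limit of $1/h_2(\epsilon)$ bits, where $h_2$ is the binary entropy. We answer this question for every target probability of success, allowing the agents any number of pairs and any local processing.

Suppose that Alice and Bob are inspectors who must arrive unannounced at the same site. Each holds one half of $n$ independent pairs in the state

$$\rho\,|\psi\rangle\langle\psi|+(1-\rho)I/4,\qquad |\psi\rangle=2^{-1/2}(|00\rangle+|11\rangle),\qquad \rho=1-2\epsilon,\quad 0<\epsilon<\tfrac12 .$$

Measurement in the computational basis gives them uniform strings that differ independently in each position with probability $\epsilon$. They may use private randomness, but they share no other resource. To keep the choice unpredictable, we require each of Alice's outputs to have probability at most $2^{-k}$. Bob is unrestricted.

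Let $A(k,n)$ be their best probability of agreement when they measure in the computational basis and then compute. Let $A^*(k,n)$ be the best probability when each may make an arbitrary measurement on all $n$ of his or her qubits. Put

$$\alpha=\frac1{1+\rho},\qquad \gamma=\frac{\rho}{1+\rho},\qquad \delta=\frac{\epsilon}{1-\epsilon}=1-2\gamma,\qquad G(k)=2^{-\delta k}(1+\epsilon k)^{-\gamma}.$$

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $\epsilon$ and all $k\ge1$,

$$c\,G(k)\le \sup_n A(k,n)\le C\,G(k).$$

**Theorem 2.** There are constants $c,C>0$, depending only on $\epsilon$, such that for all $n\ge k\ge1$,

$$c\,G(k)\,e^{-Ck^2/n}\le A(k,n)\le A^*(k,n)\le C\,G(k)\,e^{-ck^2/n}.$$

Both lower bounds are attained with exactly uniform outputs. Solving $G(k)\asymp2^{-b}$ in Theorem 1 shows that the longest label attainable with success probability $2^{-b}$ has

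$$k=\frac{1-\epsilon}{\epsilon}\Big[\,b-\gamma\log_2(1+b)+O(1)\Big]$$

bits, uniformly in $\epsilon$ and $b>0$.

The case of one bit was studied by Mossel and O'Donnell [2] and by Yang [3]. For long labels, Bogdanov and Mossel [4] proved the upper bound $2^{-\delta k}$ and, for $k\ge10+2/\delta$, the lower bound $0.003(\epsilon k)^{-1/2}2^{-\delta k}$. Dong and Yao [5] extended that upper bound to arbitrary measurements, using King's hypercontractive inequality [6]. Ghazi and Jayram [7] reached the exponent $\delta$ with polynomially many samples, and Kirshner and Samorodnitsky [8] gave dimension-dependent improvements of classical hypercontractivity. Our upper bounds improve those of [4,5] by the unbounded factor $(1+\epsilon k)^\gamma$, and no further unbounded improvement is possible.

For Gaussian inputs, the order $G(k)$ is an upper bound by Borell's theorem [9] that half-spaces are the most stable sets. Lu [10] has recently found the leading constant in that setting, together with a dimension threshold of order $k^2$. Gaussian bounds pass to bits through the invariance principle [11], which requires every bit to have small influence. We assume nothing about influences, and in Theorem 2 the measurements need not be classical at all.

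Below, $c$ and $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Constants are absolute in arguments for Theorem 1 and may depend on $\epsilon$ in arguments for Theorem 2.

We begin with the protocol. It is essentially the random coset construction of [4], and only the estimates are sharper.

Let $B\subset\mathbb F_2^n$ have density at most $2^{-k}/4$, and choose a uniformly random $k$-dimensional subspace $V$. Call a point of $B$ isolated if its coset contains no other point of $B$. By the union bound, a given point of $B$ fails to be isolated with probability at most $1/4$. Hence, for some $V$, the agents' strings $x,y$ are both isolated points of $B$ with probability at least $\frac12\Pr(x,y\in B)$.

Choose a set $R$ of coset representatives containing every isolated point. An agent holding $x$ outputs the unique $v\in V$ with $x-v\in R$. This output is uniform, and translation invariance gives

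$$A(k,n)\ge2^k\Pr(x,y\in R)\ge 2^{k-1}\Pr(x,y\in B).\tag{1}$$

Now regard the bits as signs. Let $Z$ be standard normal, and recall that $\Pr(Z>a)\asymp e^{-a^2/2}/(1+a)$ for $a\ge0$. Define $t$ by $\Pr(Z>t)=2^{-k}/20$. Then $t>1$, $t^2\asymp k$ and $e^{-t^2/2}\asymp t2^{-k}$. Take $B=\{\sum x_i\ge t\sqrt n\}$. Pinelis's inequality [12] bounds the density of this set by $5\Pr(Z>t)$ for every $n$, so (1) applies.

As $n\to\infty$, $\Pr(x,y\in B)$ tends to the probability that two standard normals of correlation $\rho$ both exceed $t$. Conditioning on the first shows that this is at least $\Pr(Z>t)\Pr(Z>t\sqrt\delta)$. Moreover,

$$\Pr(Z>t\sqrt\delta)\asymp 2^{-\delta k}\frac{(1+t)^\delta}{1+t\sqrt\delta}\ge2^{-\delta k}(1+t\sqrt\delta)^{-2\gamma}\asymp G(k).\tag{2}$$

This proves the lower bound in Theorem 1.

For Theorem 2, fix a large constant $C_0$. If $k\le n\le C_0k$, outputting the first $k$ bits succeeds with probability $(1-\epsilon)^k\ge e^{-C_0k^2/n}$, which suffices.

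If $n>C_0k$, condition on the set of positions where the strings agree. By Chebyshev's inequality, its size $m$ is at least $(1-\epsilon)n-\sqrt n$ with probability at least $3/4$. The agents' sums are $U\pm U'$, where $U$ and $U'$ are independent sums of $m$ and $n-m$ signs. Stirling's formula gives

$$\Pr(U=j)\ge c\,m^{-1/2}\exp(-j^2/2m-Cj^4/m^3)$$

for $|j|\le m/2$ of the correct parity. Put $\Delta=\sqrt n/t$, which is at least 4 when $C_0$ is large. Using $t^2/\sqrt n\le1+t^4/n$, we obtain

$$\Pr(|U'|\le\Delta)\ge \frac ct,\qquad \Pr\big(\Delta\le U-t\sqrt n\le2\Delta\big)\ge\frac ct\,e^{-\alpha t^2-Ct^4/n}.$$

Together these events put both strings in $B$. Thus (1) gives $A(k,n)\ge c\,2^{-\delta k}k^{-\gamma}e^{-Ck^2/n}$, as required.

Why can no other protocol do better? Let $\tau$ be the normalized trace and $\|u\|_2^2=\tau(u^*u)$. Let $T$ be the product depolarizing channel that multiplies each Pauli string of weight $j$ by $\rho^{j/2}$. It is self-adjoint and completely positive. On diagonal matrices, which we identify with functions on $\{-1,1\}^n$, it is the usual noise operator.

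If the agents use measurements $\{P_i\}$ and $\{Q_i\}$, they agree with probability

$$\sum_i\tau\big(TP_i\cdot TQ_i^{\mathsf T}\big)\le\sum_i\|TP_i\|_2\,\|TQ_i^{\mathsf T}\|_2 .\tag{3}$$

Fixed-basis protocols correspond to diagonal $P_i,Q_i$. Define

$$H(\mu)=\mu^\alpha\big(1+\epsilon\ln(1/\mu)\big)^{-\gamma/2},\qquad H(0)=0.$$

The upper bounds come from the following two inequalities.

**Proposition 3.** If $f:\{-1,1\}^n\to[0,1]$ has mean $\mu$, then $\|Tf\|_2\le CH(\mu)$, with $C$ absolute.

**Proposition 4.** Let $q=1/\gamma=1+1/\rho$. If $u$ is a Hermitian operator on $n$ qubits with $\|u\|_2\le1$, then for $y\ge1$,

$$\tau\,\mathbf 1\big[\,|Tu|\ge e^y\big]\le \frac{C\,e^{-qy}}{\sqrt y}\,e^{-c\min(y,\,y^2/n)},$$

with constants depending only on $\epsilon$.

The calculation in (2) shows that a Gaussian half-space of measure $\mu$ has stability at least $cH(\mu)^2$. Proposition 3 therefore says that Borell's inequality holds for every subset of the cube, up to an absolute factor.

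In Proposition 4, hypercontractivity alone gives $e^{-qy}$. The additional factor $y^{-1/2}$ resembles the gain in Talagrand's convolution conjecture for classical $L^1$ functions, treated by Eldan and Lee [13] in Gaussian space and recently proved on the cube [14]. We do not use those results.

We first deduce the theorems. Let $0\le P\le I$, $\tau P=\mu>0$ and $L=\ln(1/\mu)$. Taking $u=TP/\|TP\|_2$ gives

$$\|TP\|_2=\tau(P\,Tu)\le\int_0^\infty\min\big(\mu,\ \tau\mathbf 1[|Tu|>\lambda]\big)\,d\lambda .$$

Suppose $L\ge2q$. For $\lambda\ge\mu^{-\gamma/2}$, Proposition 4 bounds the tail by $a\lambda^{-q}$, where $a=CL^{-1/2}e^{-c\min(L,L^2/n)}$. The integral is then at most $\mu^{1-\gamma/2}+C\mu^\alpha a^\gamma$. Hence

$$\|TP\|_2\le CH(\mu)\,e^{-c\min(L,L^2/n)}.\tag{4}$$

For $L<2q$, (4) follows from $\|TP\|_2\le1$.

The functions $H(x)$ and $H(x)^2/x$ increase with $x$, while $H(x)/x$ decreases. Set $\mu=2^{-k}$, $\mu_i=\tau P_i\le\mu$ and $\nu_i=\tau Q_i$. Considering separately $\nu_i\le\mu_i$, $\mu_i\le\nu_i\le\mu$ and $\nu_i\ge\mu$ gives

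$$H(\mu_i)H(\nu_i)\le(\mu_i+\nu_i)H(\mu)^2/\mu .$$

The sum over $i$ is at most $2H(\mu)^2/\mu\asymp G(k)$. Inserting Proposition 3 into (3) proves Theorem 1. Inserting (4), and keeping its exponential factor for Alice only, proves Theorem 2.

It remains to prove the propositions. In each case we multiply the power function used in hypercontractivity by a slowly varying weight. The weight is modeled on the heat kernel, whose decay supplies the missing polynomial factor. In the proofs of Lemmas 5–7, constants do not depend on the parameter $K$, and subscripts on $W$, $w$, $g$ and $J$ denote derivatives.

**Lemma 5.** For each $K\ge10$ there are a smooth function $W(S,d)$ and a function $0<\eta(S,d)\le2/K$, defined for $S\ge K^2$ and $d\in\mathbb R$, with the following properties and absolute constants.

(a) $\eta$ changes by at most a constant factor when $S$ and $d$ change by at most 2.

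(b) $W_d=O(\eta)$ and $W_S,W_{dd}=O(\eta^2)$. All other derivatives of orders two, three and four are $O(\eta^3)$.

(c) $W_S-W_{dd}-W_d^2\ge cK\eta^3$.

(d) $W(S,0)=-\frac12\ln S+O(1)$, and $W(S,d)\le-\frac12\ln S-c\min(d^2/S,\ |d|/K)+C$.

*Proof.* Define $\Gamma$ by $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''(z)=(1-K|z|)_+$. Put

$$z=\frac d{2S},\quad m=\min(|z|,1/K),\quad \eta=m+S^{-1/2},\quad W^0=-\tfrac12\ln S-\frac{4K}{\sqrt S}-2S\,\Gamma(z).$$

Property (a) is immediate. Property (d) holds for $W^0$ because $\Gamma(z)\asymp\min(z^2,|z|/K)$. Differentiation gives

$$|W^0_d|=m-\frac{Km^2}2,\qquad W^0_{dd}=-\frac{1-Km}{2S},\qquad W^0_S=-\frac1{2S}+\frac{2K}{S^{3/2}}+m^2-\frac{2Km^3}3 .$$

Since $Km\le1$,

$$W^0_S-W^0_{dd}-(W^0_d)^2\ge K\Big(\frac2{S^{3/2}}-\frac m{2S}+\frac{m^3}{12}\Big)\ge cK\eta^3 .$$

The last step uses $2-x/2+x^3/12\ge c(1+x)^3$ at $x=m\sqrt S$. Also $W^0_{dd}$ is Lipschitz, and

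$$|W^0_{ddd}|\le \frac K{4S^2},\qquad |W^0_{Sd}|\le \frac mS,\qquad W^0_{SS}=O\Big(\frac1{S^2}+\frac{m^2}S\Big).$$

All three are $O(\eta^3)$.

Let $W$ be the average of $W^0(S+a,d+b)$ against a fixed smooth probability density supported in $(0,1)^2$. Every derivative of order three or four is a derivative of one of the three just estimated, and the extra differentiations can be placed on the density. This gives (b). Jensen's inequality and (a) preserve (c), and $W-W^0=O(1)$ preserves (d). ∎

For classical bits we use induction on a two-point inequality, as De, Mossel and Neeman [15] did. Their function is the Gaussian quadrant probability, and their inequality has an error that depends on influences. The function below has no such error. Define

$$J(x,y)=(xy)^\alpha\exp\Big(2\gamma\,W\big(K^2-2\epsilon\ln(xy),\ \ln(x/y)\big)\Big),\qquad 0<x,y\le1 .$$

It extends continuously by zero to $xy=0$.

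**Lemma 6.** Let $K$ be a sufficiently large absolute constant. Then $J$ is concave in each variable. If $X,Y$ are uniform signs of correlation $\rho$, then

$$\mathbb E\,J(x+aX,\ y+bY)\le J(x,y)$$

whenever $x\pm a$ and $y\pm b$ lie in $[0,1]$.

*Proof.* Use coordinates $s=\ln(xy)$ and $d=\ln(x/y)$. Put $g=\ln J$ and

$$p=g_s=\alpha-4\gamma\epsilon W_S,\qquad N=g_d^2+g_{dd}=4\gamma^2W_d^2+2\gamma W_{dd}.$$

Both $g_{ss}$ and $g_{sd}$ are $O(\gamma\epsilon\eta^3)$. The chain rule gives

$$-x^2J_{xx}/J=U+V,\qquad -y^2J_{yy}/J=U-V,\qquad xyJ_{xy}/J=Z,$$

where

$$\begin{aligned}
U&=p(1-p)-N-g_{ss}=\alpha\gamma+O(\gamma\eta^2),\\
V&=(1-2p)g_d-2g_{sd}=-4\alpha\gamma\epsilon W_d+O(\gamma\epsilon\eta^3),\\
Z&=p^2-N+g_{ss}=\alpha^2+O(\gamma\eta^2).
\end{aligned}$$

For large $K$, therefore, $J_{xx},J_{yy}<0<J_{xy}$. Further,

$$U-\rho Z=4\gamma\epsilon\big[W_S-W_{dd}-2\gamma W_d^2+O(\eta^3)\big],\qquad \frac{V^2}{U+\rho Z}=4\gamma\epsilon\big[\delta W_d^2+O(\eta^3)\big].$$

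Since $2\gamma+\delta=1$, Lemma 5(c) shows that the first expression is at least the second when $K$ is large. Equivalently, $J_{xx}J_{yy}\ge\rho^2J_{xy}^2$. With $M=J_{xy}$ and $z=\frac12\ln(J_{xx}/J_{yy})$, this reads

$$J_{xx}\le-\rho Me^{z},\qquad J_{yy}\le-\rho Me^{-z}.\tag{5}$$

Explicitly,

$$\ln M=-\gamma s+2\gamma W+\ln Z,\qquad z=-d+\tfrac12\ln\frac{U+V}{U-V}.$$

By Lemma 5(b), the first and second derivatives of $\ln M+\gamma s$ in $(s,d)$ are $O(\gamma/K)$. The gradient of $z+d$ is $O(1/K)$.

Consider a rectangle with corners $(x_\pm,y_\pm)$, where $0<x_-\le x_+$ and $0<y_-\le y_+$. Write $M_{\pm\pm}$ and $z_{\pm\pm}$ for the corner values, and put $2l=\ln(x_+/x_-)+\ln(y_+/y_-)$. Integrating the derivative bounds gives, for some $\kappa=O(1/K)$,

$$\Big|\ln\frac{M_{--}}{M_{++}}\Big|\le2\gamma(1+\kappa)l,\qquad \ln\frac{M_{++}M_{--}}{M_{+-}M_{-+}}\le2\gamma\kappa\min(l,l^2),\qquad z_{-+}-z_{+-}\ge2(1-\kappa)l .$$

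Let $\varphi(z)=1-\gamma+\gamma\cosh z$. For $\kappa$ below an absolute constant,

$$e^{\gamma\kappa\min(l,l^2)}\cosh\big(\gamma(1+\kappa)l\big)\le\varphi\big((1-\kappa)l\big).$$

Indeed, the left side is convex in $\gamma$, the right side is affine, and they agree at $\gamma=0$. So it is enough to check $\gamma=1/2$, where the right side is $\cosh^2((1-\kappa)l/2)$. That case follows from $\ln\cosh(l/2)\asymp\min(l,l^2)$ and $\ln\cosh((1\pm\kappa)l/2)=(1+O(\kappa))\ln\cosh(l/2)$.

The function $\varphi$ is even and log-convex. Hence, for every real $\lambda$,

$$\begin{aligned}
M_{++}+M_{--}&\le2\sqrt{M_{+-}M_{-+}}\ \varphi\Big(\frac{z_{-+}-z_{+-}}2\Big)\\
&\le M_{+-}\varphi(z_{+-}+\lambda)+M_{-+}\varphi(z_{-+}+\lambda).
\end{aligned}\tag{6}$$

To prove the lemma we may assume $a,b>0$. Because $J_{xy}>0$, giving $a$ and $b$ the same sign only increases the expectation, and boundary cases follow by continuity. The function $t\mapsto\mathbb EJ(x+taX,y+tbY)$ has derivative zero at $t=0$. By (5), with $e^\lambda=a/b$, its second derivative is at most

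$$2ab\;\mathbb E\big[M\,(XY-\rho\cosh(z+\lambda))\big].$$

Use $\cosh\ge1$ at the two corners where $X=Y$. The expectation is then at most $(1-\rho^2)/4$ times the first expression in (6) minus the last. It is therefore nonpositive. ∎

*Proof of Proposition 3.* Let $x,y$ be the agents' strings. Applying Lemma 6 to one coordinate at a time gives $\mathbb EJ(f(x),f(y))\le J(\mu,\mu)$. Separate concavity gives $J(a,b)\ge ab\,J(1,1)$. Thus, by Lemma 5(d),

$$\|Tf\|_2^2=\mathbb E f(x)f(y)\le \frac{J(\mu,\mu)}{J(1,1)}\le CH(\mu)^2.\qquad∎$$

For qubits we cannot condition on all the other coordinates. We instead split the operator into two orthogonal parts and follow each part separately, in the manner of Carlen and Lieb [16]. The new ingredient is a test function that changes as the splitting proceeds.

From now on constants may depend on $\epsilon$. Put $D=\rho(1-\rho)/(1+\rho)$ and $w(s,d)=W(K^2+Ds,d)$. For fixed $y\in\mathbb R$ and $0\le t\le1/K$, define

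$$\Psi_s(x)=|x|^q\exp\big(w(s,\ \ln|x|+s-y)-ts\big),\qquad \Psi_s(0)=0,\qquad s\ge0 .$$

**Lemma 7.** Let $K$ be sufficiently large in terms of $\epsilon$. Then $\Psi_s$ is even and convex, and for all real $a,b$ and $0\le\theta\le1$,

$$\frac12\sum_\pm\Psi_s\big(\sqrt{1-\theta}\,a\pm\sqrt{\rho\theta}\,b\big)\le e^{Ct^2}\Big[(1-\theta)\Psi_{s+\epsilon\theta}(a)+\theta\,\Psi_{s+\rho}(b)\Big].\tag{7}$$

*Proof.* By symmetry and continuity, assume $a,b>0$ and $0<\theta<1$. Define $m>0$, $v$ and $\beta$ by

$$m^2=(1-\theta)a^2+\theta b^2,\qquad b^2=m^2(1+v),\qquad \beta=\theta(1+v)\in(0,1).$$

Let $F$ and $R$ be the left side of (7) and the bracket on its right side, each divided by $\Psi_s(m)$. At the point $(s,d)$ with $d=\ln m+s-y$, write $\xi=w_d$, $\zeta=w_{dd}$ and $\omega=w_s$, and let $\eta=\eta(K^2+Ds,d)$. Put

$$\ell=\frac{1+\rho}2\,\xi+\frac\rho2(\xi^2+\zeta).$$

We first bound $F$ from above. With $x_\pm=\sqrt{1-\beta}\pm\sqrt{\rho\beta}$ and $g(Y)=w(s,d+Y)-w(s,d)$,

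$$F=\tfrac12\sum_\pm|x_\pm|^qe^{g(\ln|x_\pm|)}.$$

We need a strict form of Bonami's two-point inequality [17]:

$$F_0(\beta):=\tfrac12\sum_\pm|x_\pm|^q\le1-c\beta^2\qquad(0\le\beta\le1).\tag{8}$$

To see this, let $\phi(h)=(\frac12|1+h|^q+\frac12|1-h|^q)^{2/q}$. Differentiating twice, discarding the term with the negative factor $2/q-1$, and applying Hölder's inequality gives $\phi''(h)<2(q-1)$ for $h\ne0$. So $\phi(h)<1+h^2/\rho$, which gives $F_0(\beta)<1$ for $0<\beta<1$. Also $F_0(1)=\rho^{q/2}<1$, and near zero

$$F_0(\beta)=1-\frac{q^2(q-2)}{12(q-1)}\beta^2+O(\beta^3).$$

Compactness now proves (8).

For $|h|\le1/2$, put $x(h)=\sqrt{1-h^2}+\sqrt\rho\,h$. The function $x(h)^q(e^{g(\ln x(h))}-1)$ vanishes at zero and has fourth derivative $O(\eta)$. Its coefficient of $h^2$ is $\ell$, because $\ln x(h)=\sqrt\rho\,h-(1+\rho)h^2/2+O(h^3)$ and $q\rho=1+\rho$. Thus

$$F=F_0(\beta)+\ell\beta+O(\beta^2/K)$$

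for $\beta\le1/4$. The same estimate holds for $\beta>1/4$, since $|g(Y)|\le C|Y|/K$ and $\ell=O(1/K)$. For large $K$ we conclude that

$$F\le1+\ell\beta-c\beta^2.\tag{9}$$

We next bound $R$ from below. For $0\le h\le1$, let $\chi_h(z)=\Psi_{s+h}(m\sqrt z)/\Psi_s(m)$. At every $z>0$,

$$4z^2\chi_h''/\chi_h=q(q-2)+O(1/K)\ge c .$$

So $\chi_h$ is increasing and convex, and it follows that $\Psi_s$ is convex. Since $\chi_h\ge c$ on $[1/2,3/2]$, we also have

$$\chi_h(1+v)\ge\chi_h(1)+\chi_h'(1)v+c\min(v^2,|v|).$$

Apply this to the second term of $R=(1-\theta)\chi_{\epsilon\theta}\big(1-\frac{\theta v}{1-\theta}\big)+\theta\chi_\rho(1+v)$, and the tangent-line bound to the first. Then

$$R\ge(1-\theta)\chi_{\epsilon\theta}(1)+\theta\chi_\rho(1)+\theta v\big[\chi_\rho'(1)-\chi_{\epsilon\theta}'(1)\big]+c\theta\min(v^2,|v|).\tag{10}$$

Taylor's formula and Lemma 5(a,b) give

$$\chi_h(1)=1+h(\xi+\omega)+\tfrac12h^2(\xi^2+\zeta)+O\big(h(\eta^3+t)\big),$$

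$$\chi_h'(1)=\tfrac12(q+\xi+qh\xi)+O(\eta^2+t).$$

Put $E=\theta\eta+\eta^3+t=O(1/K)$. Since $\epsilon+\rho=(1+\rho)/2$, the first two terms on the right of (10) sum to

$$1+\theta\ell+\theta\,\frac{1+\rho}2\big[\omega-D(\xi^2+\zeta)\big]+O(\theta E).$$

By Lemma 5(c), $\omega-D(\xi^2+\zeta)\ge cK\eta^3$. The bracket in (10) equals $\ell+O(\sqrt E)$. Subtract (9) and recall that $\beta=\theta+\theta v$. The terms containing $\ell$ cancel, leaving

$$R-F\ge cK\theta\eta^3+c\theta\min(v^2,|v|)+c\beta^2-C\theta E-C\theta|v|\sqrt E .$$

For large $K$, $C|v|\sqrt E\le\frac c2\min(v^2,|v|)+C'E$. Also $\theta\min(v^2,|v|)+\beta^2\ge\theta^2/4$, as one sees by separating $v\ge-1/2$ from $v<-1/2$. Consequently

$$R-F\ge(cK-C)\theta\eta^3+(c-C\eta)\theta^2-C\theta t\ge-C't^2 .$$

Finally, $F\ge c$ because $\sqrt\rho\le x_+\le\sqrt2$. As $t\le1/K$ is small, $F\le e^{Ct^2}R$. ∎

*Proof of Proposition 4.* Fix $K$ as in Lemma 7. We use the following theorem of Heinävaara [18]. For Hermitian matrices $X,Y$ of the same size there is a positive measure $\nu$ on $\mathbb R^2$ such that

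$$\operatorname{tr}\Phi(c_1X+c_2Y)=\int\Psi(c_1a+c_2b)\,d\nu(a,b),\qquad\text{where}\quad\Phi(x)=\int_0^1\Psi(\lambda x)\frac{1-\lambda}\lambda\,d\lambda .$$

This holds for all real $c_1,c_2$ and every measurable $\Psi$ for which $\Psi(x)/x$ is locally integrable.

Let $\Phi_s$ correspond to $\Psi_s$. It is even, convex and increasing on $[0,\infty)$. Moreover $\Phi_s\asymp\Psi_s$: convexity gives the upper bound, and integrating over $1/2\le\lambda\le1$ gives the lower. Integrating (7) against $\nu$ yields

$$\frac12\sum_\pm\tau\Phi_s\big(\sqrt{1-\theta}\,X\pm\sqrt{\rho\theta}\,Y\big)\le e^{Ct^2}\Big[(1-\theta)\tau\Phi_{s+\epsilon\theta}(X)+\theta\,\tau\Phi_{s+\rho}(Y)\Big].\tag{11}$$

Let $B_j$ be the supremum of $\tau\Phi_s(Tu)$ over $s\ge0$ and Hermitian $u$ on $j$ qubits with $\|u\|_2\le1$. We claim that $B_j\le e^{2Ct^2}B_{j-1}$. By monotonicity it suffices to treat $\|u\|_2=1$. Write $T'$ for the channel on the last $j-1$ qubits. In the decompositions below, a term with coefficient zero is taken to be zero.

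First suppose that $u$ is block diagonal in the first qubit. Then

$$u=\sqrt{1-\theta}\,I\otimes u_0+\sqrt\theta\,\sigma_z\otimes u_1,\qquad \|u_0\|_2,\|u_1\|_2\le1,$$

for some $\theta$. The blocks of $Tu$ are $\sqrt{1-\theta}\,T'u_0\pm\sqrt{\rho\theta}\,T'u_1$. So (11) gives $\tau\Phi_s(Tu)\le e^{Ct^2}B_{j-1}$.

In general, write

$$u=\sqrt{1-\theta}\,u_{\rm d}+\sqrt\theta\,u_{\rm o},\qquad u_{\rm o}=\begin{pmatrix}0&b\\ b^*&0\end{pmatrix},$$

with $u_{\rm d}$ block diagonal and $\|u_{\rm d}\|_2,\|b\|_2\le1$. Then $Tu=\sqrt{1-\theta}\,X+\sqrt{\rho\theta}\,Y$, where $X=Tu_{\rm d}$ and $Y=(\mathrm{id}\otimes T')u_{\rm o}$. Conjugation by $\sigma_z\otimes I$ fixes $X$ and reverses $Y$. Hence the left side of (11) is $\tau\Phi_s(Tu)$.

The term in $X$ is covered by the first case. For $Y$, apply the positive map $\mathrm{id}\otimes T'$ to $-|u_{\rm o}|\le u_{\rm o}\le|u_{\rm o}|$. This gives

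$$-M\le Y\le M,\qquad M=T'|b^*|\oplus T'|b| .$$

In an eigenbasis of $Y$ we have $|Y_{ii}|\le M_{ii}$. Monotonicity and Jensen's inequality therefore give $\tau\Phi_{s+\rho}(Y)\le\tau\Phi_{s+\rho}(M)\le B_{j-1}$. Inequality (11) now proves the claim.

It remains to bound $B_0=\sup_s\Phi_s(1)$. We have $\Phi_s(1)\le Ce^{w(s,s-y)-ts}$. By Lemma 5(d), for $y\ge1$ this is at most $Cy^{-1/2}e^{-ty/2}$ when $s\ge y/2$, and at most $Ce^{-c_1y}$ when $s\le y/2$. Thus $B_0\le Cy^{-1/2}e^{-ty/2}$ whenever $t\le t_0:=\min(1/K,c_1)$.

On the other hand, $\Phi_0(e^y)\ge ce^{qy}$. Markov's inequality and the claim give

$$\tau\mathbf 1\big[|Tu|\ge e^y\big]\le Cy^{-1/2}e^{-qy}\exp(C_1nt^2-ty/2).$$

Choosing $t=\min\big(t_0,\ y/(4C_1n)\big)$ completes the proof. ∎

These results fix the order of the optimum, but not its leading constant. The gain over earlier upper bounds becomes large only when $\epsilon k$ is large, so that agreement is unlikely. Our constants for collective measurements depend on the noise, and we have not shown that they remain bounded as $\epsilon\to0$. We make no new claim about eavesdropping or about efficient decoding.

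Within those limits, the design question is settled. At any fixed noise level, Alice and Bob come within a constant factor of the best that quantum mechanics allows by storing order $k^2$ pairs, measuring each in the same basis, and decoding a linear code. With $o(k^2)$ pairs, no measurement comes that close.
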